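\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The virial theorem for the Brown--Ravenhall operator]
{A short proof of the virial theorem for the Brown--Ravenhall operator,
and of the absence of embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Brown--Ravenhall operator, virial theorem, embedded eigenvalues,
Hardy's inequality}

\begin{abstract}
A short proof is given of the virial theorem of Balinsky and Evans for the
Brown--Ravenhall operator, and of its consequence for embedded eigenvalues.
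All estimates of integral kernels are replaced by one inequality of Hardy
type, obtained by completing a square. The argument excludes eigenvalues in
$[mc^2,\infty)$ for every nuclear charge up to and including the critical
one, in all partial waves at once.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Brown and Ravenhall \cite{BR}, a one-electron atom has the
Hamiltonian
\begin{equation}\label{oper}
B=\Lambda(D-V)\Lambda .
\end{equation}
We choose units with $\hbar=c=1$, so that the rest energy $mc^2$ becomes
$m>0$, and use the following notation.
\begin{itemize}
\item $L^2=L^2(\R^3;\C^4)$, with inner product $(\cdot,\cdot)$ linear in the
second argument, and $H^1$, $H^{1/2}$ are the corresponding Sobolev spaces.
Functions of the momentum $p$ act as Fourier multipliers.
\item $D=\bs\alpha\cdot p+m\beta$ is the free Dirac operator. In terms of the
Pauli matrices $\sigma_j$,
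\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1_2&0\\0&-1_2\end{pmatrix}.
\]
We put $E=|D|=\sqrt{|p|^2+m^2}$ and $\tau=m/E$.
\item $\Lambda=\frac12(1+D/E)$ is the positive spectral projection of $D$, and
$B$ acts in $\cH=\Lambda L^2$.
\item $V=\alpha Z/|x|$, where $\alpha$ is the fine structure constant.
Throughout, the nuclear charge satisfies
\[
0\le Z\le Z_c=\frac{2}{(\pi/2+2/\pi)\,\alpha}.
\]
In particular $\alpha Z<1$.
\end{itemize}
Write $\psi_1,\psi_2$ for the upper and lower two-spinors of $\psi$. The
elements of $\cH$ correspond unitarily to Pauli spinors
$u\in L^2(\R^3;\C^2)$ through
\begin{equation}\label{spinor}
\widehat\psi_1=\frac{E+m}{n}\,u,\qquad
\widehat\psi_2=\frac{p\cdot\bs\sigma}{n}\,u,\qquad n=\sqrt{2E(E+m)}.
\end{equation}

Evans, Perry and Siedentop \cite{EPS} identified $Z_c$ as the largest charge
for which \eqref{oper} is bounded below. Burenkov and Evans \cite{BuE} and Tix
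\cite{TixPos} proved that, for every mass $m>0$,
\begin{equation}\label{pos}
(\psi,V\psi)\le \frac{Z}{Z_c}\,(\psi,E\psi),\qquad \psi\in\cH\cap H^{1/2}.
\end{equation}
We take $B$ to be the Friedrichs extension of $E-\Lambda V\Lambda$ on
$\cH\cap H^1$. For $Z<Z_c$ its form domain is $\cH\cap H^{1/2}$, by
\eqref{pos}, and \eqref{spinor} carries it to the operator $\mathbf b$ of
\cite{BE}. For these charges \cite[Theorem~2]{EPS} states that
\begin{equation}\label{spec}
\sigma_{\mathrm{ess}}(B)=[m,\infty),\qquad \sigma_{\mathrm{sc}}(B)=\varnothing.
\end{equation}
We use \eqref{pos} only to define the operators, and \eqref{spec} only to
pass from the absence of eigenvalues to absolute continuity.

Balinsky and Evans \cite{BE} proved a virial theorem for $Z<Z_c$ and deduced
that there is no eigenvalue in $[\max\{1,2\alpha Z-\frac12\}m,\infty)$. This
excludes embedded eigenvalues when $\alpha Z\le\frac34$. Their proof works
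with the integral kernel of $B$ in momentum space. It uses one weighted Schur
test to compare different masses, Kato's inequality to differentiate under the
integral sign, and a second Schur test to estimate the virial. The partial
waves are treated by further Schur tests with Legendre functions.
Jakubassa-Amundsen \cite[\S1]{JA2} records that embedded eigenvalues have
since been excluded for all $Z<Z_c$, citing \cite{EPS,BE} and her work on the
one-electron Jansen--Hess operator \cite{JA1}; see also the monograph
\cite{book}. We therefore do not claim that range as new. We have not been
able to consult the arguments in \cite{JA1,book}, and our detailed comparison
is with \cite{BE}.

We shall prove all the theorems of \cite{BE} from the single estimate
\[
\bigl\|(|x|^{-1}+m)E^{-1}f\bigr\|<2\|f\|,\qquad f\neq0 .
\]
It is used twice. First, it shows that the operator, once extended to the
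whole of $L^2$, depends on the mass through a bounded, norm-differentiable
perturbation. The virial theorem follows at once. Secondly, the terms of the
virial identity combine into the expectation of $(V+m)E^{-1}-2$ in the lower
spinor $\psi_2$, and the estimate says that this has negative real part. No
kernel has to be estimated and no function has to be optimised. The proof
also covers $Z=Z_c$, a case we have not seen treated elsewhere.

Several ingredients are borrowed. Pairing an eigenvector with its dilate is
the method of Weidmann \cite{W}. It was used for $E-V$ by Herbst \cite{H} and
is formalised in \cite[Lemma~2.1]{BE}. That a change of mass is a bounded
perturbation is due to Tix \cite{TixSelf}, and the decay of mass derivatives
of the symbols is also exploited in \cite[\S2]{JA2}. The test function in the
proof of Corollary~\ref{cor} is that of \cite{BE}. Lemma~\ref{hardy} is a
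form of the classical Hardy inequality with a Coulomb remainder. All of these
steps are proved below.

\section{The virial theorem}

We start with the estimate announced above.

\begin{lemma}\label{hardy}
For $f\in H^1(\R^3)$, scalar or spinor valued,
\begin{equation}\label{hardy1}
\bigl\|(|x|^{-1}+m)f\bigr\|^2\le 4\|Ef\|^2-2m^2\|f\|^2 .
\end{equation}
In particular, $VE^{-1}$ is bounded, and $\|(V+m)E^{-1}g\|<2\|g\|$ for every
square integrable $g\ne0$.
\end{lemma}

\begin{proof}
Let $w=|x|^{-1}+m$ and $\omega=x/|x|$. Then
$\operatorname{div}(w\omega)=|x|^{-2}+2m|x|^{-1}=w^2-m^2$. For
$f\in C_0^\infty(\R^3\setminus\{0\})$, integration by parts gives
\begin{align*}
0\le\|2\nabla f+w\omega f\|^2
&=4\|\nabla f\|^2+\|wf\|^2-2\int (w^2-m^2)|f|^2\,dx\\
&=4\|Ef\|^2-2m^2\|f\|^2-\|wf\|^2 .
\end{align*}
Such functions are dense in $H^1$, so \eqref{hardy1} follows by Fatou's lemma.
For the last assertions take $f=E^{-1}g$ and note that $0\le V\le V+m\le w$.
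\end{proof}

The two virial identities are as follows. All their terms are defined for
any $\psi\in L^2$, by Lemma~\ref{hardy}.

\begin{theorem}\label{virial}
Let $Z\le Z_c$ and $B\psi=\lambda\psi$. Then
\begin{equation}\label{vir1}
\lambda\|\psi\|^2=m(\psi,\tau\psi)
-\re\bigl(\psi_1,V\tau(1-\tau)\psi_1\bigr)
+\re\bigl(\psi_2,V\tau(1+\tau)\psi_2\bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the same hypotheses,
\begin{multline}\label{vir2}
\Bigl(\frac{\lambda}{m}-1\Bigr)\bigl(\psi,(1-\tau+\tau^2)\psi\bigr)\\
=2\re(\psi_2,VE^{-1}\psi_2)-\bigl(\psi,(1-\tau)(2-\tau)\psi\bigr).
\end{multline}
\end{corollary}

These are Theorem~2.2 and Corollary~2.3 of \cite{BE}, with the endpoint $Z_c$
added. To recover the notation used there, put $\gamma=\alpha Z/(2\pi^2)$ and
\[
K^1(p',p)=\frac{(E(p')+m)(E(p)+m)\,1_2}{n(p')\,|p-p'|^2\,n(p)},\qquad
K^2(p',p)=\frac{(p'\cdot\bs\sigma)(p\cdot\bs\sigma)}{n(p')\,|p-p'|^2\,n(p)} .
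\]
In momentum space $V$ has kernel $\gamma|p-p'|^{-2}$. Hence \eqref{spinor}
gives, for $j=1,2$ and real $h(p)=O(1/E(p))$,
\[
2\re(\psi_j,Vh\psi_j)
=\gamma\iint u(p')^*K^j(p',p)u(p)\,[h(p)+h(p')]\,dp'\,dp .
\]
Substitution in \eqref{vir1} and \eqref{vir2} yields the formulae of
\cite{BE}. The kernels play no further part.

The proofs need one more lemma. Let $E_\mu$ and $\Lambda_\mu$ denote $E$ and
$\Lambda$ with $m$ replaced by $\mu>0$. Let $T_\mu$ be the Friedrichs
extension in $L^2$ of
\[
E_\mu-\Lambda_\mu V\Lambda_\mu\quad\text{on }H^1,
\]
which is non-negative by \eqref{pos}. Since $\Lambda$ preserves $H^1$, we have
$T_m=B\oplus E$ on $\cH\oplus\cH^\perp$.

\begin{lemma}\label{mass}
For $m/2\le\mu\le2m$ we have $T_\mu=T_m+R_\mu$ with $R_\mu$ bounded. The limit
$R'=\lim_{\mu\to m}R_\mu/(\mu-m)$ exists in norm, and for $\psi\in\cH$,
\begin{equation}\label{deriv}
m(\psi,R'\psi)=m(\psi,\tau\psi)-\re\bigl(\psi,V\tau(\beta-\tau)\psi\bigr).
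\end{equation}
\end{lemma}

\begin{proof}
The symbols $E_\mu(p)$ and $\Lambda_\mu(p)$ are smooth in
$(p,\mu)\in\R^4\setminus\{0\}$ and homogeneous of degrees $1$ and $0$. So
$\partial_\mu^kE_\mu$ and $E\,\partial_\mu^k\Lambda_\mu$, $k=1,2$, are bounded
uniformly for $p\in\R^3$ and $m/2\le\mu\le2m$. By Taylor's formula and
Lemma~\ref{hardy}, the operators
\[
E_\mu-E\qquad\text{and}\qquad
G_\mu=V(\Lambda_\mu-\Lambda)=VE^{-1}\cdot E(\Lambda_\mu-\Lambda)
\]
are bounded and norm differentiable at $\mu=m$. Their derivatives there are
$\tau$ and $G'=V\Lambda'$, where
\[
\Lambda'=\frac1{2E}\Bigl(\beta-\frac{mD}{E^2}\Bigr).
\]
On $H^1$, the difference $T_\mu-T_m$ coincides with the bounded operator
\[
R_\mu=(E_\mu-E)-\Lambda_\mu G_\mu-G_\mu^*\Lambda .
\]
Adding a bounded symmetric operator commutes with taking the Friedrichs
extension, so $T_\mu=T_m+R_\mu$. Since $\Lambda_\mu\to\Lambda$ in norm, the
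limit $R'$ exists and equals $\tau-\Lambda G'-(G')^*\Lambda$. Finally, if
$\psi\in\cH$ then $\Lambda\psi=\psi$ and $(D/E)\psi=\psi$. Thus
$2m\Lambda'\psi=\tau(\beta-\tau)\psi$, which gives \eqref{deriv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{virial}]
The unitary dilations $(U_af)(x)=a^{3/2}f(ax)$ preserve $H^1$. By homogeneity,
$aU_aT_mU_a^{-1}=T_{am}$ on $H^1$, and hence also for the Friedrichs
extensions. Therefore $\psi_a=U_a\psi$ satisfies
$T_{am}\psi_a=a\lambda\psi_a$. For $a$ near $1$, Lemma~\ref{mass} shows that
$\psi$ is in the domain of $T_{am}$, so
\[
(\psi_a,R_{am}\psi)=(T_{am}\psi_a,\psi)-(\psi_a,T_m\psi)
=(a-1)\lambda(\psi_a,\psi).
\]
Divide by $a-1$ and let $a\to1$. Since $\psi_a\to\psi$ in $L^2$, we obtain
$m(\psi,R'\psi)=\lambda\|\psi\|^2$. This is \eqref{vir1}, by \eqref{deriv},
because $\beta$ acts as $1$ on the upper spinor and as $-1$ on the lower.
\end{proof}

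\begin{proof}[Proof of Corollary~\ref{cor}]
The vector $\eta=\tau(1-\tau)\psi$ lies in $\cH\cap H^1$. Hence
$\lambda(\psi,\eta)=(\psi,B\eta)=(\psi,E\eta)-(\psi,V\eta)$, that is,
\[
\sum_{j=1}^2\bigl(\psi_j,V\tau(1-\tau)\psi_j\bigr)
=\bigl(\psi,(m-\lambda\tau)(1-\tau)\psi\bigr).
\]
Using this to eliminate the term with $\psi_1$ from \eqref{vir1}, we find
\[
\bigl(\psi,[\lambda-m\tau+(m-\lambda\tau)(1-\tau)]\psi\bigr)
=2\re(\psi_2,V\tau\psi_2).
\]
The square bracket equals $(\lambda-m)(1-\tau+\tau^2)+m(1-\tau)(2-\tau)$, and
division by $m$ gives \eqref{vir2}.
\end{proof}

\section{The absence of embedded eigenvalues}

\begin{theorem}\label{absence}
For $Z\le Z_c$, every eigenvalue of $B$ is less than $m$. For $Z<Z_c$, the
spectrum of $B$ in $[m,\infty)$ is purely absolutely continuous.
\end{theorem}

\begin{proof}
Let $B\psi=\lambda\psi$ with $\psi\ne0$. By \eqref{spinor},
\[
|\widehat\psi_2|^2=\frac{E-m}{2E}\,|u|^2=\tfrac12(1-\tau)|\widehat\psi|^2 .
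\]
As $\tau<1$ for $p\neq0$, this shows that $\psi_2\ne0$. It also gives
\[
\bigl(\psi,(1-\tau)(2-\tau)\psi\bigr)
=4\|\psi_2\|^2-2(\psi_2,mE^{-1}\psi_2).
\]
Hence \eqref{vir2} reads
\[
\Bigl(\frac{\lambda}{m}-1\Bigr)\bigl(\psi,(1-\tau+\tau^2)\psi\bigr)
=2\re\bigl(\psi_2,(V+m)E^{-1}\psi_2\bigr)-4\|\psi_2\|^2 .
\]
The right-hand side is negative, by the Cauchy--Schwarz inequality and
Lemma~\ref{hardy}. Since $1-\tau+\tau^2>0$, we conclude that $\lambda<m$. The
second assertion now follows from \eqref{spec}.
\end{proof}

Theorem~\ref{absence} contains \cite[Theorem~3.1]{BE}, because
$\max\{1,2\alpha Z-\frac12\}\ge1$.

It remains to consider the partial waves. When $u$ in \eqref{spinor} is
expanded in spherical spinors, the form of $B$ splits into an orthogonal sum
of forms in $L^2(0,\infty)$; see \cite{EPS}. These depend only on the orbital
angular momentum $l$ and the spin $s=\pm\frac12$. Let $b_{l,s}$ be the
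self-adjoint operators associated with their closures. The next statement
contains \cite[Theorem~3.2]{BE}, and the channel $(l,s)=(1,-\frac12)$ is no
longer an exception.

\begin{theorem}
For $Z\le Z_c$, none of the operators $b_{l,s}$ has an eigenvalue in
$[m,\infty)$.
\end{theorem}

\begin{proof}
The operator $B$ is unitarily equivalent to a direct sum of copies of the
$b_{l,s}$. An eigenvalue of a summand is therefore an eigenvalue of $B$, and
Theorem~\ref{absence} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} A.~A.~Balinsky and W.~D.~Evans, \emph{On the virial theorem for
the relativistic operator of Brown and Ravenhall, and the absence of embedded
eigenvalues}, Lett. Math. Phys. \textbf{44} (1998), 233--248. Statements are
numbered as in arXiv:math/9802035.

\bibitem{book} A.~A.~Balinsky and W.~D.~Evans, \emph{Spectral Analysis of
Relativistic Operators}, Imperial College Press, London, 2011.

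\bibitem{BR} G.~E.~Brown and D.~G.~Ravenhall, \emph{On the interaction of two
electrons}, Proc. Roy. Soc. London Ser. A \textbf{208} (1951), 552--559.

\bibitem{BuE} V.~I.~Burenkov and W.~D.~Evans, \emph{On the evaluation of the
norm of an integral operator associated with the stability of one-electron
atoms}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{128} (1998), 993--1005.

\bibitem{EPS} W.~D.~Evans, P.~Perry and H.~Siedentop, \emph{The spectrum of
relativistic one-electron atoms according to Bethe and Salpeter}, Comm. Math.
Phys. \textbf{178} (1996), 733--746.

\bibitem{H} I.~W.~Herbst, \emph{Spectral theory of the operator
$(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem{JA1} D.~H.~Jakubassa-Amundsen, \emph{The essential spectrum of
relativistic one-electron ions in the Jansen--Hess model}, Math. Phys.
Electron. J. \textbf{8} (2002), Paper 3.

\bibitem{JA2} D.~H.~Jakubassa-Amundsen, \emph{On the essential spectrum of the
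Jansen--Hess operator for two-electron ions}, Math. Phys. Electron. J.
\textbf{14} (2008), Paper 2. Sections are numbered as in
arXiv:math-ph/0611037.

\bibitem{TixPos} C.~Tix, \emph{Strict positivity of a relativistic Hamiltonian
due to Brown and Ravenhall}, Bull. London Math. Soc. \textbf{30} (1998),
283--290.

\bibitem{TixSelf} C.~Tix, \emph{Self-adjointness and spectral properties of a
pseudo-relativistic Hamiltonian due to Brown and Ravenhall}, preprint,
mp\_arc 97-441 (1997).

\bibitem{W} J.~Weidmann, \emph{The virial theorem and its application to the
spectral theory of Schr\"odinger operators}, Bull. Amer. Math. Soc.
\textbf{73} (1967), 452--456.

\end{thebibliography}

\end{document}
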